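\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\imp}{\operatorname{imp}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\step}[1]{\begin{quote}\emph{#1}\end{quote}}

\begin{document}

\title{The class of $(P_7,C_4)$-free graphs: structure, fractional coloring, and $\chi$-boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P_n$ and $C_n$ be the path and the cycle with $n$ vertices. Cameron, Huang, Penev, and Sivaraman proved that graphs with no induced $P_7$, $C_4$, or $C_5$ satisfy $\chi\le\frac32\omega$. We remove the hypothesis on $C_5$, at the price of a larger constant: every graph with no induced $P_7$ or $C_4$ has fractional chromatic number at most $\frac74\omega$ and chromatic number at most $\frac74\omega+O(\omega^{3/4})$. The general theorem of Nguyen and Oum gives $\chi<288(\omega+1)$ for this class, and no constant smaller than $\frac43$ is possible.
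\end{abstract}

\section{Introduction}

We consider only finite simple graphs. A graph is \emph{$(H_1,\dots,H_k)$-free} if it contains none of $H_1,\dots,H_k$ as an induced subgraph. The path and the cycle with $n$ vertices are written $P_n$ and $C_n$. We write $\omega(G)$, $\chi(G)$, and $\chi_f(G)$ for the clique number, the chromatic number, and the fractional chromatic number of $G$. The \emph{imperfection ratio} $\imp(G)$ of Gerke and McDiarmid~\cite{GM} is the largest value of $\chi_f/\omega$ over all vertex weightings of $G$.

We prove the following two theorems.

\begin{theorem}\label{thm-imp}
Every $(P_7,C_4)$-free graph $G$ satisfies $\imp(G)\le\frac74$. In particular, $\chi_f(G)\le\frac74\omega(G)$.
\end{theorem}

\begin{theorem}\label{thm-chi}
There is a constant $\gamma$ such that every $(P_7,C_4)$-free graph $G$ satisfies
\[\chi(G)\le\tfrac74\,\omega(G)+\gamma\,\omega(G)^{3/4}.\]
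\end{theorem}

Cameron, Huang, Penev, and Sivaraman~\cite{CHPS} described the $(P_7,C_4,C_5)$-free graphs with no clique-cutset, and deduced that $\chi\le\frac32\omega$ for all $(P_7,C_4,C_5)$-free graphs. Huang~\cite{Huang} sharpened this to $\lceil\frac{11}9\omega\rceil$. Small constants are known for other subclasses of the $(P_7,C_4)$-free graphs as well. The bound $\lceil\frac54\omega\rceil$ was proved for $(P_6,C_4)$-free graphs by Karthick and Maffray~\cite{KM}, following Gaspers and Huang~\cite{GH}, and for $(P_7,C_4,C_6)$-free graphs by Huang, Zhou, and Chang~\cite{HZC}. Chen, Wu, and Xu~\cite{CWX} obtained $2\omega-1$ for $(P_7,C_4,\text{gem})$-free graphs. For the whole class, the best bound that we know of in the literature is due to Nguyen and Oum~\cite{NO}. They showed that $(P_t,C_4)$-free graphs are linearly $\chi$-bounded for every $t$, and for $t=7$ their theorem gives $\chi<288(\omega+1)$.

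The bounds of~\cite{Huang,HZC} do not extend to the whole class. The icosahedron is $C_4$-free, has twelve vertices, and has clique number and stability number three. Replacing each vertex by a clique of size $k$ gives a $(P_7,C_4)$-free graph with $\omega=3k$ and $\chi\ge4k$. So the optimal leading constant lies between $\frac43$ and $\frac74$. We expect it to be $\frac43$, but we have proved neither this nor the constant $\frac32$ of~\cite{CHPS}.

We do not describe all $(P_7,C_4)$-free graphs with no clique-cutset. In a smallest counterexample to Theorem~\ref{thm-imp}, linear programming duality supplies a vertex $v$ of maximum dual weight whose neighborhood is large. We show that the nonneighbors of $v$ induce a perfect graph, and we compare a fractional coloring of the neighborhood of $v$ with the dual solution. Section~\ref{sec-structure} contains the structural results, and Section~\ref{sec-color} the two proofs.

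Several ideas are borrowed. The use of large degrees to force large cliques is as in~\cite{GH,HZC}, and the analysis of attachments to a theta follows~\cite{CHPS}. The choice of $v$ adapts the proof of the fractional version of Reed's conjecture~\cite[Chapter~21]{MR}. Lemma~\ref{lem-transversal} is a fractional analogue of Karapetyan's bound for circular-arc graphs~\cite{Kar}. The passage from $\chi_f$ to $\chi$ is one step of the standard semi-random method.

\section{Terminology and notation}

We write $u\sim v$ if $u$ and $v$ are adjacent. For $X\subseteq V(G)$, the set $N(X)$ consists of the vertices outside $X$ with a neighbor in $X$, and $N[X]=X\cup N(X)$. We often identify an induced subgraph with its vertex set. Two disjoint sets are \emph{complete} if all edges between them are present, and \emph{anticomplete} if none is. A vertex outside $X$ is \emph{mixed} on $X$ if it is neither complete nor anticomplete to $X$. A vertex is \emph{simplicial} if its neighbors form a clique. A \emph{clique-cutset} is a possibly empty clique whose deletion leaves a disconnected graph. A set is \emph{cobipartite} if it is the union of two cliques. A \emph{hole} is an induced cycle of length at least four, and a \emph{$k$-hole} has length $k$.

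A \emph{weighting} is a function $x:V(G)\to\mathbb R_{\ge0}$, and $x(X)=\sum_{v\in X}x(v)$. It is \emph{feasible} if $x(K)\le1$ for every clique $K$. For a weighting $y$, let $\alpha_y(X)$ be the largest $y$-weight of a stable subset of $X$. Then
\[\imp(G)=\max\Big\{\sum_v x(v)y(v): x\text{ is feasible and }\alpha_y(G)\le1\Big\};\]
see~\cite{GM}. We call $x$ \emph{$k$-colorable} if some random stable set contains each vertex $v$ with probability $x(v)/k$. By duality, this holds if and only if $\sum_v x(v)y(v)\le k\alpha_y(G)$ for all weightings $y$. Perfect graphs have imperfection ratio one~\cite{Chv}, and $C_4$-free graphs with no odd hole are perfect~\cite{CRST}. We set $t^+=\max\{t,0\}$.

The following properties of $C_4$-free graphs are used constantly.
\begin{itemize}
\item[(F1)] The common neighbors of two nonadjacent vertices form a clique.
\item[(F2)] If $p\sim q$, then $N(p)\setminus N[q]$ is anticomplete to $N(q)\setminus N[p]$. In particular, if $K$ is a clique containing neither $p$ nor $q$, then $N(p)\cap K$ and $N(q)\cap K$ are comparable under inclusion.
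\end{itemize}

\begin{lemma}\label{lem-alpha2}
Let $G$ be $C_4$-free with no stable set of size three. If $G$ has no $5$-hole, then it is cobipartite. In any case, $x(V(G))\le\frac52$ for every feasible $x$.
\end{lemma}
\begin{proof}
A shortest odd cycle of the complement of $G$ is induced, and so has length five. This proves the first statement. Now let $H$ be a $5$-hole, and let $U$ be the set of vertices complete to $H$. Every other closed neighborhood meets $H$ in exactly three consecutive vertices, so by (F1) each vertex of $U$ is adjacent to all other vertices. The five sets $U\cup(V(G)\setminus N[h])$, $h\in H$, are therefore cliques, and they cover every vertex at least twice.
\end{proof}

Let $H=h_0,\dots,h_{k-1},h_0$ be a hole in a $(P_7,C_4)$-free graph; thus $k\in\{5,6,7\}$. The \emph{type} of $w\notin H$ is $\{i\in\mathbb Z_k:w\sim h_i\}$. If $w$ is mixed on $H$, its \emph{gaps} are the components of $H\setminus N(w)$. No gap is a single vertex, since there is no $4$-hole, and no gap has five or more vertices, since there is no induced $P_7$. So the types of mixed vertices are as follows:
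\begin{itemize}
\item for $k=5$: one, two, or three consecutive indices;
\item for $k=6$: up to four consecutive indices, or $\{i,i+3\}$;
\item for $k=7$: three, four, or five consecutive indices, or one of the \emph{chord types} $\{i,i+3\}$ and $\{i,i+3,i+4\}$.
\end{itemize}

\section{The structure of heavy $(P_7,C_4)$-free graphs}\label{sec-structure}

A pair $(G,x)$ is \emph{heavy} if $G$ is $(P_7,C_4)$-free and has no clique-cutset, $x$ is feasible, and $x(N[v])>\frac74$ for every vertex $v$. The last condition is mostly used in the following form.
\begin{itemize}
\item[(F3)] If $N[v]\setminus X$ is a clique, then $x(X)>\frac34$.
\end{itemize}
This section proves three theorems on heavy pairs.

\begin{theorem}\label{thm-size}
There is a constant $\beta$ such that $|V(G)|\le(2\omega(G))^\beta$ for every heavy pair $(G,x)$.
\end{theorem}

\begin{theorem}\label{thm-degree}
If $(G,x)$ is heavy and $v$ is anticomplete to an odd hole, then $x(N[v])\le\frac52$.
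\end{theorem}

The third theorem needs some definitions. Fix a vertex $v$ and set $D=V(G)\setminus N[v]$. The \emph{trace} of $p\in D$ is $L(p)=N(p)\cap N(v)$; it is a clique by (F1). Two vertices of $D$ \emph{cross} if they are adjacent and their traces are incomparable. A \emph{chain} is a clique of $D$ in which no two vertices cross. A \emph{rim} is an odd hole contained in $N(v)$, and a \emph{guard} is a vertex of $D$ that has a neighbor in every rim.

\begin{theorem}\label{thm-traces}
Let $(G,x)$ be heavy, and let $v$ be a vertex such that $D=V(G)\setminus N[v]$ contains no odd hole.
\begin{enumerate}[(a)]
\item Let $c_1,\dots,c_t$ pairwise cross, where $t\ge4$. Then every rim $H$ has length five, and either every $c_i$ has a neighbor in $H$, or some vertex of $H$ is adjacent to all but one of the $c_i$.
\item If there is no guard, then no four vertices pairwise cross, and any two adjacent vertices of $D$ that do not cross have the same closed neighborhood in $G[D]$.
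\item If some three vertices pairwise cross, then there is a clique $Z\subseteq D$ such that every clique of $D\setminus Z$ is the union of a chain and a set of vertices with equal traces.
\end{enumerate}
\end{theorem}

All three proofs rely on the next two lemmas.

\begin{lemma}\label{lem-attach}
Let $H$ be a hole in a $(P_7,C_4)$-free graph $G$, let $C$ be a component of $G\setminus N[H]$, and let $w\in N(C)$.
\begin{enumerate}[(a)]
\item If $w$ is mixed on $H$, then there is no induced path $w,c_1,c_2,c_3$ with $c_1,c_2,c_3\in C$.
\item If $w$ has a gap of size at least three, and in particular if $N(w)\cap H$ is a clique, then $w$ is complete to $C$. If $|H|\ge6$, then no gap of $w$ has size four or more.
\item If $w$ is mixed on both $H$ and $C$, then $w$, any gap of $w$, and two further vertices of $H$ form a $5$-hole.
\item If $w$ is complete to $H$, then it is complete to $N(C)\setminus\{w\}$.
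\item Nonadjacent vertices of $N(C)$ with a common neighbor in $C$ have disjoint types. If $|H|=5$, then no vertex of $C$ has neighbors of both types $\{i\}$ and $\{i+1\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Walking from $w$ through a neighbor in $H$ into a gap gives an induced path with three vertices in $H$. There is one with four vertices in $H$ if the gap has size at least three, and one with five if the gap has size at least four and $|H|\ge6$. As $G$ is $P_7$-free, (a) and (b) follow. In (c), all gaps have size two by (b), and this gives the $5$-hole. In (d), a nonneighbor of $w$ in $N(C)$ is complete to $C$ by (F1) and (b). It then shares with $w$ a neighbor in $C$ and a neighbor in $H$, contrary to (F1).

The first part of (e) is (F1). If $c\in C$ has neighbors $z,z'$ of types $\{0\},\{1\}$, then $z\not\sim z'$ by (F2), and $z,c,z',h_1,h_2,h_3,h_4$ is an induced $P_7$.
\end{proof}

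\begin{lemma}\label{lem-component}
Let $(G,x)$ be heavy, let $H$ be a hole, and let $C$ be a component of $G\setminus N[H]$.
\begin{enumerate}[(a)]
\item The nonsimplicial vertices of $G[C]$ form a clique complete to $N(C)$. In particular, no two holes of $G$ are anticomplete.
\item If $H$ is odd, then $C$ is a clique.
\item If $v\in C$ is anticomplete to no $5$-hole, then $v$ is complete to $N(C)$. If, in addition, $|H|=7$, then $x(N[v])<\frac94$.
\end{enumerate}
\end{lemma}
\begin{proof}
\leavevmode
\step{(1) Let $|H|=7$ and $\sigma\in C$, and set $X=N(\sigma)\cap N(C)$. Then $X$ is cobipartite, and there is no induced path $z,c,c',z'$ with $z,z'\in X$ and $c,c'\in C$.}

By Lemma~\ref{lem-attach}(b), a type that occurs in $X$ is a chord type or contains four consecutive indices. So by Lemma~\ref{lem-attach}(e), nonadjacent vertices of $X$ have disjoint chord types.

Adjacent vertices $z,z'$ of chord types have at least two common neighbors in $H$. Indeed, suppose they have at most one, where $z$ has type $\{0,3\}$ or $\{0,3,4\}$. By symmetry, either $z'\not\sim h_0$, or $z$ has the latter type and $z'$ is anticomplete to $\{h_3,h_4\}$. In the first case (F2) forces $z'$ to have type $\{2,5\}$, and the edge $h_2h_3$ violates (F2). In the second case (F2) confines the type of $z'$ to $\{6,0,1\}$, which is impossible. It follows that $X$ contains no $5$-hole, because each vertex of such a hole would have at least four neighbors in $H$.

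Suppose that $X$ contains a stable set of size three. One of its members $z$ has a type of size two, say $\{0,3\}$. Let $z'$ be another member, and suppose $z'\sim h_5$. If $z'$ has type $\{2,5\}$ or $\{2,5,6\}$, then $h_1,h_0,z,\sigma,z',h_5,h_4$ is an induced $P_7$. If it has type $\{1,5\}$ or $\{1,4,5\}$, then $h_2,h_3,z,\sigma,z',h_5,h_6$ is one. The remaining type $\{1,2,5\}$ leaves no room for the third member. So the other two members are nonadjacent to $h_5$, and have types $\{1,4\}$ and $\{2,6\}$. The same argument, with all indices shifted by one, now gives a contradiction. Hence $X$ is cobipartite by Lemma~\ref{lem-alpha2}.

Finally, the ends of a path as in (1) have types of size three by Lemma~\ref{lem-attach}(b). By symmetry these are $\{0,3,4\}$ and $\{1,2,5\}$, and then $h_3,z,c,c',z',h_5,h_6$ is an induced $P_7$. This proves (1).

\medskip
To prove (a) and (b), assume that $C$ is not a clique. Let $U$ be the set of vertices complete to $H$. Choose $W\subseteq N(C)\setminus U$ and a component $T$ of $C\setminus N(W)$ that is not a clique, with $T$ minimal. Let $\Sigma$ be the set of nonsimplicial vertices of $G[T]$; it is nonempty.

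\step{(2) $\Sigma$ is a clique complete to $N(T)$.}

Each $s\in N(T)\cap C$ has a neighbor $w\in W$, and so is complete to $T$ by Lemma~\ref{lem-attach}(a). Each $u\in N(T)\cap U$ is adjacent to $w$, and hence to $s$ by (F1). Together with Lemma~\ref{lem-attach}(d), this shows that $u$ is complete to $N(T)\setminus\{u\}$.

Let $t,\sigma,t'$ be an induced path in $T$, and suppose that some $z\in N(T)\setminus U$ is nonadjacent to $\sigma$. Then $z\in N(C)$. By (F1) and Lemma~\ref{lem-attach}(a), $z$ is adjacent to neither $t$ nor $t'$, and adding $z$ to $W$ contradicts the minimality of $T$. So $\Sigma$ is complete to $N(T)\setminus U$. Since $N(T)$ separates $T$ from $H$, it is not a clique, and so $N(T)\setminus U$ contains two nonadjacent vertices. They are both complete to $\Sigma\cup(N(T)\cap U)$, and (F1) proves (2).

\medskip
By (2), $G[T]$ is chordal, and so it has two nonadjacent simplicial vertices. Thus $T\setminus\Sigma$ has two components $M,M'$. Each is a clique whose vertices have the same closed neighborhood in $T$.

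\step{(3) If $N(T)$ is cobipartite, then there is an induced path $z,c,c',z'$ with $z,z'\in N(T)$ and $c,c'\in T$.}

Otherwise, by (F2), the neighborhoods in $N(T)$ of the vertices of $M$ are nested. Let $c\in M$ have the smallest one, say $X$, and define $X'$ from $M'$ in the same way. Then $X$ is complete to the clique $N[c]\cap T$. Partition $N(T)$ into cliques $N_1,N_2$. By (F3), $x(X\cap N_i)>\frac34$ for $i=1,2$, and likewise for $X'$. Hence $x(X\cap X'\cap N_i)>\frac12$ for both $i$. But $X\cap X'$ is a clique by (F1), a contradiction. This proves (3).

\medskip
Suppose $|H|=5$. The vertices of $N(T)$ that are complete to $T$ form a clique by (F1). The others lie in $N(C)$, have at least three neighbors in $H$, and are complete to $\Sigma$, so they form a clique too. This contradicts (3), and so (a) and (b) hold for all $5$-holes.

Now let $|H|\ge6$. By Lemma~\ref{lem-attach}(c), a vertex of $W$ would lie on a $5$-hole anticomplete to $T$, which we have just excluded. So $T=C$, and (a) follows from (2). If $|H|=7$, then (1) contradicts (3), and (b) follows.

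For (c), Lemma~\ref{lem-attach}(c) shows that $v$ is complete to $N(C)\setminus U$. This set is not a clique, by Lemma~\ref{lem-attach}(d) and the absence of clique-cutsets. So $v$ is also complete to $N(C)\cap U$, by (F1). If $|H|=7$, then $C$ is a clique, and by (1), $N(C)$ is cobipartite and the neighborhoods in $N(C)$ of the vertices of $C$ are nested. By (F3), the smallest of them contains a clique of weight more than $\frac34$. Hence $x(C)<\frac14$ and $x(N[v])<\frac94$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-size}}

Let $(G,x)$ be heavy and $\omega=\omega(G)$. In this proof, a quantity is \emph{small} if it is bounded by a fixed polynomial in $\omega$. A $C_4$-free graph with $n$ vertices and clique number at most $\omega$ has average degree $O(\sqrt{n\omega})$~\cite{GHS}. By Tur\'an's theorem we obtain the following.

\step{(1) Among any $n$ disjoint subsets of $V(G)$ of size at most seven, $\Omega(\sqrt{n/\omega})$ are pairwise anticomplete.}

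Let $\Theta^r$ be the graph formed by $r$ internally disjoint paths $a,b_i,c_i,d$. We call $\{b_i,c_i\}$ its $i$th \emph{branch}.

\step{(2) If $G$ contains an induced $\Theta^r$, then $r$ is small.}

Assume $r\ge4$, and let $w\notin\Theta^r$ have a neighbor in a branch. If $w$ is adjacent to neither $a$ nor $d$, then by (F1) it has at most two neighbors in the branches. After relabeling, $w,b_1,a,b_3,c_3,d,c_4$ is an induced $P_7$. If $w\sim a$ and $w\not\sim d$, then $w$ is adjacent to at most one $c_i$, and $w\sim c_i$ implies $w\sim b_i$. If such a $w$ is adjacent to two of the $b_i$, then it is adjacent to all of them, since otherwise $b_1,w,b_2,c_2,d,c_3,b_3$ is an induced $P_7$ after relabeling. The same holds with $a,d$ exchanged.

Let $A$ and $A'$ be the sets of common neighbors of all the $b_i$ and of all the $c_i$, respectively, and let $W=N(a)\cap N(d)$. These are cliques. No vertex of $W$ is mixed on a branch; let $W_i$ consist of those complete to branch $i$. Let $R_i=N[\{b_i,c_i\}]\setminus(A\cup A'\cup W)$. The sets $R_i$ are disjoint, and $R_i$ is partitioned into $B_i=R_i\cap N(a)$ and $C_i=R_i\cap N(d)$.

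If $w\in B_i$ and $w'\in C_i$ are nonadjacent, then $d,c_i,b_i,w$ or $a,w,c_i,w'$ is an induced path. Two such paths that start at the same vertex and are otherwise anticomplete form an induced $P_7$. So by (1), the number of indices $i$ for which this happens is small. Discard them. Discard also the at most $3\omega$ indices $i$ for which $c_i$ has a neighbor in $A\setminus W$, or $b_i$ has a neighbor in $A'\setminus W$, or some vertex of $W_i$ lies in no other $W_j$.

Suppose an index $i$ remains. By (F1), $R_i$ is a clique, and so are $W_i\cup A$ and $W_i\cup B_i$. Any vertex of $B_i$ can replace $b_i$ in $\Theta^r$, so the first paragraph shows that $A\setminus W$ is complete to $B_i$. Thus $A\cup B_i\cup W_i$ is a clique, and so is $A'\cup C_i\cup W_i$. Now
\[x(N[b_i])+x(N[c_i])\le x(A\cup B_i\cup W_i)+x(A'\cup C_i\cup W_i)+x(R_i)\le3,\]
a contradiction. This proves (2).

\medskip
If $N[v]\ne V(G)$, then each component of $G\setminus N[v]$ has two nonadjacent neighbors, and so $v$ lies on a hole. Hence $G$ has at least $(|V(G)|-\omega)/7$ holes. By the sunflower lemma~\cite{ER} and (1), it suffices to show that $r$ is small whenever holes $H_1,\dots,H_r$ pairwise intersect in the same set $Y$ and the sets $H_i\setminus Y$ are pairwise anticomplete.

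Let $r\ge2$. By Lemma~\ref{lem-component}(a), $Y\ne\emptyset$. Choose a component $Q_i$ of each $H_i\setminus Y$. Losing a constant factor in $r$, we may assume that all the paths $Q_i$ attach to the same vertices $a,d\in Y$, possibly with $a=d$. If two of them have at least three vertices, then we find an induced $P_7$ with middle vertex $a$. So either $r\le1$, or $a,d$ are distinct and nonadjacent. By (F1), at most one $Q_i$ is a single vertex. The rest form a $\Theta^{r'}$ with $r'\ge r-2$, and (2) applies. \qed

\subsection{Proof of Theorem~\ref{thm-degree}}

Suppose that $x(N[v])>\frac52$. By Lemma~\ref{lem-component}(c), $v$ is anticomplete to a $5$-hole. Call any such hole $H$ a \emph{frame}. The component $C$ of $G\setminus N[H]$ that contains $v$ is a clique. Let $S_i$ and $S_{ij}$ be the sets of neighbors of $v$ of types $\{i\}$ and $\{i,j\}$, let $s_i,s_{ij}$ be their weights, and set $K_i=C\cup(N(v)\cap N(h_i))$.

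\step{(1) Every frame can be labeled so that $v$ has pairwise nonadjacent neighbors in $S_0$, in $S_2\cup S_{12}$, and in $S_{34}$. Every $K_i$ is a clique.}

By Lemma~\ref{lem-alpha2}, $N(v)$ contains a stable set of size three. Neighbors of $v$ that are mixed on $C$ have at least three neighbors in $H$, and so are pairwise adjacent. Therefore the stable set avoids $C$, and its three types are nonempty and disjoint. One of them is a singleton, say $\{0\}$, and the first statement follows from Lemma~\ref{lem-attach}(e). A neighbor of $v$ with at least three neighbors in $H$ is adjacent to two members of the stable set, and so is complete to $C$ by (F1). This proves (1).

\medskip
By (1) and Lemma~\ref{lem-attach}(e), we can choose a labeled frame with $S_1=S_3=S_4=\emptyset$ and $S_0,S_{34}\ne\emptyset$, so that one of the following holds.
\begin{itemize}
\item \emph{Case I:} $S_{12}\ne\emptyset$.
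\item \emph{Case II:} no labeled frame has $S_0,S_{12},S_{34}$ all nonempty, and $S_0$ is not complete to $S_2$. Here $S_{01}=S_{12}=\emptyset$.
\end{itemize}
Deleting $K_2\cup K_4$, $K_0\cup K_3$, or $K_1\cup K_4$ from $N[v]$, and using $N[v]=K_0\cup K_2\cup K_3$, we obtain
\begin{equation}\label{eq-weights}\tag{$*$}
s_0+s_{01}>\tfrac12,\qquad s_2+s_{12}>\tfrac12,\qquad s_0+s_2+s_{23}>\tfrac12,\qquad x(C)<\tfrac14.
\end{equation}
Fix $c\in S_{34}$. For each $a\in S_0$, the vertices $a,v,c,h_3,h_2,h_1,h_0$ form a $7$-hole $J(a)$.

\step{(2) After possibly applying the reflection $i\mapsto2-i$ in Case II, we have $N(a)\subseteq N[v]\cup N[h_0]$ for all $a\in S_0$.}

Let $w\in N(a)\setminus(N[v]\cup N[h_0])$. By (F1), $w$ is anticomplete to $\{c,h_1,h_4\}$ and to $N(v)\setminus N[a]$. Also $w\not\sim h_2$, for otherwise $h_1,h_2,w,a,v,c,h_4$ is an induced $P_7$. The possible types on the holes $J(\cdot)$ now show that $w\sim h_3$, and then that $w$ is complete to $S_0$. In Case I, the path $h_4,h_3,w,a,v,b,h_1$ with $b\in S_{12}$ is induced, a contradiction.

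In Case II, suppose that the reflected statement fails too. Then some $w'$ is complete to $S_2\cup\{h_4\}$ and anticomplete to $\{v,h_0,h_1,h_2,h_3\}$. By (F2), $w\not\sim w'$. For nonadjacent $a\in S_0$ and $b\in S_2$, the path $w,a,h_0,h_1,h_2,b,w'$ is induced. This proves (2).

\medskip
In Case I choose $b\in S_{12}$, and in Case II choose $b\in S_2$ with fewest neighbors in $S_0$. Set $A=S_0\setminus N(b)$ and $U=S_0\cap N(b)$. Then $A\ne\emptyset$. By (F2), $U$ is empty in Case I and complete to $S_2$ in Case II. For $a\in A$, define
\[X(a)=(N(a)\cap N[v])\setminus N(h_0),\qquad W(a)=N(a)\setminus N[v],\]
and let $W=\bigcup_{a\in A}W(a)$. Then $N[a]=K_0\cup X(a)\cup W(a)$. By (F2), $C\subseteq X(a)\subseteq C\cup S_2\cup S_{23}$. By (F1), $W$ is anticomplete to $\{b,c\}$. We regard $h_0\in W$ as having type $\{4,0,1\}$. A vertex of $W$ is \emph{special} if its type is $\{0,1,2\}$ or $\{3,4,0\}$.

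\step{(3) Each vertex of $W$ is special, or is complete to $H$, or has type $\{4,0,1\}$ and is complete to $S_0$. The type $\{0,1,2\}$ occurs in $W$ only in Case I. Moreover, $W$ is a clique.}

Let $w\in W(a)\setminus\{h_0\}$, so that $w\sim h_0$ by (2). No vertex is adjacent to just two consecutive vertices of a $7$-hole. Applying this to $J(a)$ and to the hole $a,v,b,h_2,h_3,h_4,h_0,a$, we see that $w$ has at least three neighbors in $H$. Applying it to all the holes $J(\cdot)$, we see that a vertex of type $\{4,0,1\}$ is complete to $S_0$. If $w$ has type $\{0,1,2\}$, then replacing $h_1$ by $w$ gives a frame on which $b,c,a$ have types $\{2\},\{3,4\},\{0,1\}$. This is excluded in Case II.

By (F1), nonadjacent vertices $w\in W(a)$ and $w'\in W(a')$ must have types $\{0,1,2\}$ and $\{3,4,0\}$, say in this order. If we can take $a=a'$, then $b,h_2,w,a,w',h_4,c$ is an induced $P_7$. Otherwise $b,h_2,w,a,a',w',h_4$ is one. This proves (3).

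\medskip
By (F2), the sets $W(a)$ are nested, and so are the sets $X(a)$. Let $A_1$ be the set of $a\in A$ for which $W(a)$ contains a special vertex, and let $A_0=A\setminus A_1$.

\step{(4) $x(A_1)<\frac14$, and if $A_1\ne\emptyset$, then $U=\emptyset$.}

Choose $a\in A_1$ with $W(a)$ smallest, and let $w\in W(a)$ be special. Suppose there is some $t\in X(a)\setminus C$. If $w$ has type $\{0,1,2\}$, then $t\sim w$ by (F1), and $t,b,h_1,w,t$ is a $4$-hole. So $w$ has type $\{3,4,0\}$. If $t\in S_{23}$, then similarly $t,c,h_4,w,t$ is a $4$-hole. If $t\in S_2$, then $h_1,h_2,t,a,w,h_4,c$ is an induced $P_7$. Hence $X(a)=C$, and (F3) gives $x(W(a))>\frac34$. As $W(a)\cup A_1$ is a clique, $x(A_1)<\frac14$.

If $u\in U$, then we are in Case II and $w$ has type $\{3,4,0\}$. According as $u\sim w$ or not, $h_1,h_2,b,u,w,h_4,c$ or $h_1,h_2,b,u,a,w,h_4$ is an induced $P_7$. This proves (4).

\step{(5) If $A_0\ne\emptyset$, then $x(A_0\cup U)<\frac14$ and $s_2>\frac12$.}

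Choose $a\in A_0$ with $W(a)$ smallest and, subject to this, with $X(a)$ smallest. Then $W(a)$ is complete to $A\cup\{h_1,h_4\}$, and so by (F1) it is complete to $K_0\setminus(C\cup U)$. If $X(a)=C$, then $x(C\cup U)>\frac34$ by (F3). This contradicts \eqref{eq-weights}, because either $U=\emptyset$, or $C\cup U\cup S_2$ is a clique and $s_2>\frac12$.

So there is some $t\in X(a)\setminus C$, and every such $t$ is complete to $U$ by (F1) applied to $a,b$. If $w\in W(a)$ is complete to $H$, then $w\sim t$ by (F1) applied to $a,h_2$, and $w$ is complete to $U$ by (F1) applied to $t,h_0$. With (3), this shows that $N[a]\setminus X(a)$ is a clique. Setting $P=X(a)\cap S_2$ and $B=X(a)\cap S_{23}$, we get $x(C\cup P\cup B)>\frac34$.

Suppose that $t\in P$ is nonadjacent to $a'\in A_0$. Then $X(a')\subsetneq X(a)$, so there is some $w\in W(a')\setminus W(a)$. By (3), $w$ is complete to $H$, and by (F2), $w\not\sim t$. Now $b,t,a,a',w,h_4,c$ is an induced $P_7$. Hence $C\cup P\cup A_0\cup U$ is a clique.

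Suppose that $t\in B$; then $t$ is adjacent to $a,b,c$. Any $z\in N[v]\setminus(K_2\cup K_3\cup S_0)$ is complete to $\{a,c,h_4\}$ or to $\{a,b,h_1\}$. So $z\sim t$ by (F1), and the edge $h_4h_3$ or $h_1h_2$ violates (F2). Thus there is no such $z$, and by (4),
\[x(N[v])\le x(K_2\cup K_3)+s_0<\big(2-x(C\cup B)\big)+\big(1-x(P)\big)+\tfrac14<\tfrac52,\]
a contradiction. So $B=\emptyset$ and $x(C\cup P)>\frac34$. As $x(C)<\frac14$, this proves (5).

\medskip
By (4) and (5), $s_0<\frac12$, and $s_0<\frac14$ unless $s_2>\frac12$. By \eqref{eq-weights}, $S_{01}\ne\emptyset$, and so we are in Case I. If $S_2\ne\emptyset$, then the reflected labeling is also in Case I, and the same conclusions hold with $s_0,s_2$ exchanged. Either way $s_0,s_2<\frac14$, and \eqref{eq-weights} gives $S_{23}\ne\emptyset$. Choose $a\in S_0$ and $z_{ij}\in S_{ij}$ for $ij\in\{01,12,23,34\}$. By (F1) applied to $a,z_{12}$, we have $a\not\sim z_{23}$. But now $a,z_{01},h_1,h_2,z_{23},z_{34},h_4$ is an induced $P_7$. \qed

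\subsection{Proof of Theorem~\ref{thm-traces}}

If $c_1,\dots,c_t$ pairwise cross, then by (F2) the sets $L(c_i)\cap L(c_j)$, $j\ne i$, are nested proper subsets of $L(c_i)$. So some $b_i\in L(c_i)$ is adjacent to no other $c_j$. We call $b_i$ the \emph{tip} of $c_i$. The tips are pairwise nonadjacent by (F2). A rim \emph{misses} a vertex if it is anticomplete to it. The neighbors in a rim of a vertex of $D$ form a clique, so a rim of length seven misses all of $D$.

\step{(1) If $c_1,\dots,c_t$ pairwise cross, $t\ge4$, and a rim $H$ misses exactly one of them, then the others have a common neighbor in $H$.}

Say $H$ misses $c_1$. Then $|H|=5$. Let $C$ be the component of $G\setminus N[H]$ that contains $c_1$. Since $c_2$ is complete to $C$, we have $b_1\in N(C)$.

Suppose (1) fails. The types of $c_2,\dots,c_t$ are vertices or edges of a $5$-cycle, so two of them, say those of $c_2,c_3$, are disjoint. By (F2) and symmetry, they are $\{0\},\{2\}$ or $\{0\},\{2,3\}$. Lemma~\ref{lem-attach}(e) leaves only one possibility: $c_2,c_3,b_1$ have types $\{0\},\{2\},\{3,4\}$. The type of $c_4$ lies in $\{0,1,2\}$, and by (F2) and symmetry it is $\{0\}$.

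Thus $b_2,b_4\notin H$. They are adjacent to $h_0$, and by (F2) they are nonadjacent to $h_2$. By (F1), neither is complete to $\{h_1,h_3\}$, and they are not both adjacent to $h_3$. Each has a neighbor in $\{h_1,h_3\}$, since otherwise $b_i,c_i,c_1,b_1,h_3,h_2,h_1$ is an induced $P_7$. So we may assume $b_2\sim h_1$. Then $h_1,b_2,c_2,c_1,b_1,h_3$ is an induced path, and $b_4$ extends it at one end to an induced $P_7$. This proves (1).

\step{(2) If $c_1,\dots,c_t$ pairwise cross and $t\ge4$, then no rim misses two of them.}

Among the rims that miss at least two, let $H$ miss fewest, and say it misses $c_1,c_2$. Let $C$ be the component of $G\setminus N[H]$ that contains them. It is a clique, so $b_1,b_2$ lie in $N(C)$ and are mixed on $C$. By Lemma~\ref{lem-attach}(c) and (d), $b_1$ forms a rim $H'$ with four vertices of $H$. This rim misses $c_2$, and $b_1$ is the only neighbor of $c_1$ in it.

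If $c_j$ has a neighbor in $H$, then $|H|=5$, and by Lemma~\ref{lem-attach}(e) this neighbor lies in the unique gap of $b_1$, and so in $H'$. By the choice of $H$, the rim $H'$ misses only $c_2$. Now (1) gives $b_1\sim c_3$, a contradiction. This proves (2).

\medskip
Part (a) follows from (1) and (2). For (b), suppose there is no guard. If $c_1,\dots,c_4$ pairwise cross, then for $i=1,2$ some rim misses $c_i$, and so some $g_i\in N(v)$ is adjacent to all of them except $c_i$. Since $g_1,g_2\in L(c_3)$, the cycle $g_1,c_2,c_1,g_2,g_1$ is a $4$-hole.

Next, let $p,p'\in D$ be adjacent, with $L(p')\subseteq L(p)$. Some rim $H$ misses $p$, and hence $p'$. The component $C$ of $G\setminus N[H]$ that contains them is a clique, and $N(C)\cap D$ is complete to $C$ by Lemma~\ref{lem-attach}(b). This proves (b).

\step{(3) If some three vertices $c_0,c_1,c_2$ pairwise cross, then $G[D]$ is chordal.}

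Otherwise $D$ contains a $6$-hole $H$. Let $C$ be the component of $G\setminus N[H]$ that contains $v$. By Lemma~\ref{lem-component}(c), $N(C)\subseteq N(v)$. If the tip $b_0$ lies in $C$, then so do $c_0,c_1$. Then $c_0$ is complete to $N(C)$ by Lemma~\ref{lem-component}(a), and $N(C)$ is a clique-cutset by (F1). So all three tips lie in $N(C)$. By Lemma~\ref{lem-attach}(b) and (e), we may assume that $b_i$ has type $\{i,i+3\}$.

By (F1), for $j\in\{i,i+3\}$ we have $h_j\in N[c_i]$ whenever $h_{j-1}$ or $h_{j+1}$ lies in $N[c_i]$, and also whenever $h_j\in N[\{c_0,c_1,c_2\}]$.

No $N[c_i]$ contains both $h_i$ and $h_{i+3}$. Indeed, otherwise we may assume by (F1) and symmetry that $c_0$ has type $\{0,3\}$ or $\{0,1,2,3\}$. Then $h_3,c_0,h_0,h_1,b_1,v,b_2$ or $h_1,c_0,b_0,v,b_2,h_5,h_4$, respectively, is an induced $P_7$.

So we may assume that $h_1\notin N[\{c_0,c_1,c_2\}]$, and hence that $h_0,h_2\notin N[c_1]$. We cannot have both $h_0\in N[c_2]$ and $h_2\in N[c_0]$, as this would put $h_0$ and $h_3$ in $N[c_0]$. By symmetry $h_0\notin N[c_2]$, and then $c_1,c_2,b_2,v,b_0,h_0,h_1$ is an induced $P_7$. This proves (3).

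\medskip
A \emph{knot} is a clique of $D$ of one of two kinds. The first kind consists of three pairwise crossing vertices, and has three tips as above. The second kind is $\{p,p',q,q'\}$, possibly with $p'=q'$, where $p$ crosses $q$, $L(p')\subsetneq L(p)$, and $L(q')\subsetneq L(q)$. Its two tips are a vertex of $L(p)\setminus(L(p')\cup L(q))$ and a vertex of $L(q)\setminus(L(q')\cup L(p))$. They exist and are nonadjacent by (F2).

\step{(4) No two knots are anticomplete.}

Suppose $Q_1,Q_2$ are anticomplete knots. A tip of one of them is \emph{blocked} if the other knot is of the first kind and contains at least two of its neighbors. Traces are cliques, so each knot has at most one blocked tip.

We claim that there are distinct nonadjacent unblocked tips $s_1$ of $Q_1$ and $s_2$ of $Q_2$. If each knot has two unblocked tips, this holds because $G$ is $C_4$-free. Otherwise, say $Q_1$ is of the second kind and has a blocked tip $s$. Then no tip of $Q_2$ is blocked, and $s$ is adjacent to two of them. The other tip of $Q_1$ is distinct from these two, and by (F1) it is not adjacent to both. This proves the claim.

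No vertex of $D$ is adjacent to both $s_1$ and $s_2$. So for either kind of knot, $Q_i$ contains vertices $p_i,p_i'$ with $s_i\sim p_i$ and $s_i\not\sim p_i'$, both nonadjacent to $s_{3-i}$. Now $p_1',p_1,s_1,v,s_2,p_2,p_2'$ is an induced $P_7$. This proves (4).

\medskip
Under the hypothesis of (c), $G[D]$ has a tree-decomposition whose bags are cliques, by (3). The bags that meet a given knot form a subtree, and by (4) these subtrees pairwise intersect. So some bag $Z$ meets all knots. A clique of $D\setminus Z$ contains no knot, and so has at most two maximal traces. If it has two, then one of them properly contains no trace of the clique, and deleting the vertices with that trace leaves a chain. This proves (c). \qed

\section{Fractional coloring and $\chi$-boundedness}\label{sec-color}

Given weightings $x,y$, we write $m(X)=\sum_{p\in X}x(p)y(p)$.

\subsection{Cliques that meet all odd holes}

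\begin{lemma}\label{lem-chain}
Let $x$ be a feasible weighting of a $C_4$-free graph, let $K,Q$ be disjoint cliques, and let $f:[0,1]\to\mathbb R_{\ge0}$ be nondecreasing. Then
\[\sum_{p\in Q}x(p)\,f\big(x(N(p)\cap K)\big)\le\int_0^1f(t)\,dt.\]
\end{lemma}
\begin{proof}
By (F2), we can order $Q$ as $p_1,p_2,\dots$ with decreasing neighborhoods in $K$. Then $\{p_1,\dots,p_i\}\cup(N(p_i)\cap K)$ is a clique, and so $x(N(p_i)\cap K)\le1-\sum_{j\le i}x(p_j)$. The sum is therefore at most a lower Riemann sum of $f$.
\end{proof}

\begin{lemma}\label{lem-transversal}
Let $x$ be a feasible weighting of a $C_4$-free graph $G$, and let $K$ be a clique that meets every odd hole. Then $x$ is $k$-colorable for $k=\frac32-\frac12(1-x(K))^2$.
\end{lemma}
\begin{proof}
Let $q=x(K)$ and $P=V(G)\setminus K$, and let $\alpha_y(G)\le1$. As $G[P]$ is perfect, we have $m(P)\le1$, and $y(s)+m(P\setminus N(s))\le1$ for every $s\in K$. Adding these inequalities with coefficients $1-q$ and $x(s)$ gives
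\[m(V(G))\le1+\sum_{p\in P}y(p)\,x(p)\,x(N(p)\cap K).\]
By Lemma~\ref{lem-chain} with $f(t)=\min\{t,q\}$, the weighting $p\mapsto x(p)\,x(N(p)\cap K)$ gives each clique of $P$ weight at most $q-q^2/2$. By perfection, the last sum is at most $q-q^2/2=k-1$.
\end{proof}

\subsection{The imperfection ratio}

\begin{proof}[Proof of Theorem~\ref{thm-imp}]
Let $G$ be a counterexample with fewest vertices, let $\rho=\imp(G)>\frac74$, and let $x,y$ attain the maximum that defines $\rho$. By minimality, $x$ and $y$ are positive everywhere. Let $I$ be a random stable set that contains each vertex $v$ with probability $x(v)/\rho$. Then $\E\,y(I)=1$, so $y(I)=1$ with probability one. Let $\eta=\max_vy(v)$.

\step{(1) $(G,x)$ is heavy, and $N[v]\ne V(G)$ for every vertex $v$.}

Since $I$ is a maximal stable set, it meets every $N[v]$, and so $x(N[v])\ge\rho$. Suppose $G$ is the union of two proper induced subgraphs that meet in a clique $K$. On each of them $x$ is $\frac74$-colorable. The intersections of the two random stable sets with $K$ have the same distribution, so the sets can be coupled to agree on $K$. Their union shows that $x$ is $\frac74$-colorable, a contradiction. Finally, if $N[v]=V(G)$, then $\rho\le x(v)+(1-x(v))\cdot\frac74\le\frac74$. This proves (1).

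\step{(2) Some vertex $v$ has $y(v)=\eta$ and $x(N[v])>\frac52$.}

Let $Y=\{v:y(v)=\eta\}$. For $u\in I$, let $Y_u$ be the set of all $v\in Y$ with $I\cap N[v]=\{u\}$. Any stable subset of $Y_u$ can replace $u$ in $I$. Hence $Y_u$ is a clique, and it is empty unless $u\in Y$. It follows that
\[\sum_{v\in Y}x(v)\Pr\big(|I\cap N[v]|=1\big)=\E\sum_{u\in I}x(Y_u)\le\E\,|I\cap Y|=\frac{x(Y)}\rho.\]
So some $v\in Y$ has $\Pr(|I\cap N[v]|=1)\le1/\rho$. Then $x(N[v])/\rho=\E\,|I\cap N[v]|\ge2-1/\rho$, and $x(N[v])\ge2\rho-1$. This proves (2).

\medskip
Fix such a $v$, and use the notation of Theorem~\ref{thm-traces}. The set $D$ is nonempty. By Theorem~\ref{thm-degree} it contains no odd hole, so $G[D]$ is perfect. Also $\alpha_y(D)\le1-\eta$. For $p\in D$, set $\ell(p)=x(L(p))$.

Suppose that $x$ is $k$-colorable on $N[v]$, as witnessed by a random stable set $J$. Since traces are cliques,
\begin{equation}\label{eq-J}\tag{$\dagger$}
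\Pr(p\in N(J))=\ell(p)/k\quad(p\in D),\qquad m(N[v])+k\,\E\,\alpha_y(D\setminus N(J))\le k.
\end{equation}

\step{(3) There is a guard.}

Suppose not. Group the vertices of $D$ into classes by their closed neighborhoods in $G[D]$, and partition each class into as few chains as possible. Call these chains \emph{blocks}. By Theorem~\ref{thm-traces}(b), adjacent vertices in different classes cross, and no four vertices pairwise cross. So by Dilworth's theorem, each maximal clique of $G[D]$ is the union of at most three blocks. Let $g(a)=a/(\frac34+a)$. This function is increasing and concave, so the numbers $g(x(B))$ sum to at most $3g(\frac13)<1$ over the blocks $B$ of any maximal clique.

By minimality we can take $k=\frac74$ in \eqref{eq-J}. Let $\mu_B=\alpha_y(B\setminus N(J))$. Put weight $g(x(B))$ on a vertex of largest $y$-weight in each nonempty $B\setminus N(J)$. This weighting is feasible, so perfection gives
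\[\alpha_y(D\setminus N(J))\ge\sum_Bg(x(B))\,\mu_B.\]
Let $\theta\ge0$, and suppose that $\{p\in B:y(p)>\theta\}$ has $x$-weight $a>0$. Its vertex with the smallest trace has $\ell(p)\le1-a$. Hence $k\Pr(\mu_B>\theta)\ge\frac34+a\ge a/g(x(B))$. Integrating over $\theta$ gives $k\,g(x(B))\,\E\mu_B\ge m(B)$. Now \eqref{eq-J} yields $\rho=m(N[v])+m(D)\le\frac74$, a contradiction. This proves (3).

\medskip
The trace of a guard meets every odd hole of $G[N[v]]$. So by Lemma~\ref{lem-transversal}, $x$ is $\frac32$-colorable on $N[v]$. By perfection, $\alpha_y(D\setminus N(J))\ge m(D\setminus N(J))$. So whenever $x$ is $k$-colorable on $N[v]$, \eqref{eq-J} gives
\begin{equation}\label{eq-main}\tag{$\ddagger$}
\rho\le k+\sum_{p\in D}y(p)x(p)\big(\ell(p)+1-k\big).
\end{equation}
Lemma~\ref{lem-chain}, applied to a chain $Q$ and its largest trace, gives
\[\sum_{p\in Q}x(p)\big(\ell(p)-\tfrac12\big)^+\le\tfrac18\qquad\text{and}\qquad\xi(Q)\le\tfrac1{18},\quad\text{where }\xi(p)=x(p)\big(\ell(p)-\tfrac23\big)^+.\]

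If no three vertices pairwise cross, then every clique of $D$ is the union of two chains. Then \eqref{eq-main} with $k=\frac32$ and perfection give $\rho\le\frac32+\frac28=\frac74$. So some three vertices pairwise cross, and there is a clique $Z$ as in Theorem~\ref{thm-traces}(c). A clique of $x$-weight $a$ whose vertices have equal traces has $\xi$-weight at most $a(\frac13-a)^+\le\frac1{36}$. Hence every clique of $D\setminus Z$ has $\xi$-weight at most $\frac1{18}+\frac1{36}=\frac1{12}$. Set $\pi=\xi(Z)$.

\step{(4) The weighting $x$ is $k$-colorable on $N[v]$ for some $k\le\min\{\frac32,\frac74-\pi\}$.}

We may assume $\pi>\frac14$. Let $Z^+=\{p\in Z:\ell(p)>\frac23\}$, and let $R\subseteq Z^+$ contain one vertex for each maximal trace occurring in $Z^+$. By (F2), the vertices of $Z^+$ whose traces lie in a given trace form a chain. So $\pi\le|R|/18$, and $|R|\ge5$.

Let $\mathcal L$ be the family of nonempty sets $N(s)\cap R$ with $s\in N(v)$. By (F1) and (F2), two such sets are nested if the corresponding vertices are adjacent, and disjoint otherwise. In particular, $R$ has at most one partition into two members of $\mathcal L$. The tips show that $\mathcal L$ contains all singletons.

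Let $H$ be a rim with no vertex complete to $R$. By Theorem~\ref{thm-traces}(a), and since a $5$-hole has no stable set of size three, $R$ has a partition into two members of $\mathcal L$, each of which is a singleton or is complete to a vertex of $H$. This partition does not depend on $H$. If there is no such rim, take the partition with one part. In both cases $R$ is partitioned into at most two parts, and for each part $R'$ with $|R'|\ge2$, the clique $\bigcap_{c\in R'}L(c)$ meets every rim.

For a part $R'$, let $Z'$ be the set of vertices of $Z^+$ whose traces lie in the trace of some member of $R'$. Choose the part so that $\xi(Z')\ge\pi/2>\frac18$. Then $|R'|\ge2$. Let $K=\bigcap_{c\in R'}L(c)$ and $K'=\bigcap_{p\in Z'}L(p)$. Since $K'\cup Z'$ is a clique,
\[\pi/2\le\xi(Z')\le x(Z')/3\le(1-x(K'))/3,\]
and in particular $x(K')<\frac58$. By (F2), the trace of each vertex of $Z'$ is comparable with $K$, and the traces contained in $K$ are nested. So $K'$ is either $K$ or one of these traces. The latter have weight more than $\frac23$, so $K'=K$. By Lemma~\ref{lem-transversal} we can take
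\[k=\tfrac32-\tfrac12(1-x(K))^2\le\tfrac32-\tfrac98\pi^2\le\tfrac74-\pi,\]
where the last step uses $\pi-\frac98\pi^2\le\frac29$. This proves (4).

\medskip
Take $k$ as in (4). Since $x(p)(\ell(p)+1-k)\le(\frac53-k)x(p)+\xi(p)$, inequality \eqref{eq-main} gives
\begin{align*}
\rho&\le k+(\tfrac53-k)\,m(D)+\sum_{p\in D\setminus Z}y(p)\xi(p)+\sum_{p\in Z}y(p)\xi(p)\\
&\le k+(\tfrac53-k)(1-\eta)+\tfrac1{12}(1-\eta)+\pi\eta\\
&\le k+(\tfrac74-k)(1-\eta)+(\tfrac74-k)\eta=\tfrac74.
\end{align*}
This contradiction proves the theorem.
\end{proof}

\subsection{$\chi$-Boundedness}

\begin{proof}[Proof of Theorem~\ref{thm-chi}]
Let $\omega_0$ be a large absolute constant. Since $P_7$-free graphs satisfy $\chi\le6^{\omega-1}$~\cite{Gya}, we can choose $\gamma\ge1$ so that the theorem holds when $\omega\le\omega_0$. Set $f(z)=\frac74z+\gamma z^{3/4}$. Let $G$ be a counterexample with fewest vertices, and let $\omega=\omega(G)>\omega_0$.

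Every proper induced subgraph of $G$ has chromatic number at most $f(\omega)<\chi(G)$. So $G$ has no clique-cutset, and $|N[v]|\ge\chi(G)>\frac74\omega$ for every $v$. Thus $G$ is heavy with the constant weighting $1/\omega$. A $C_4$-free graph on $n$ vertices has $O(n^2)$ maximal cliques~\cite{Far}. So by Theorem~\ref{thm-size}, the number of maximal cliques of $G$ is at most polynomial in $\omega$.

Let $t=\lfloor\omega^{2/3}\rfloor$. By Theorem~\ref{thm-imp}, there are independent random stable sets $I_1,\dots,I_t$, each containing any given vertex with probability $4/(7\omega)$. For a maximal clique $Q$, let $X_Q=|Q\setminus(I_1\cup\dots\cup I_t)|$. Then
\[\E X_Q\le\omega\Big(1-\frac4{7\omega}\Big)^t\le\omega-\frac{4t}7+\frac{t^2}\omega\le\omega-\frac{4t}7+\omega^{3/8}.\]
Changing one $I_j$ changes $X_Q$ by at most one. By the bounded differences inequality~\cite{McD},
\[\Pr\big(X_Q>\E X_Q+\omega^{3/8}\big)\le\exp(-2\omega^{3/4}/t)\le\exp(-2\omega^{1/12}).\]
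As $\omega_0$ is large, some outcome has $X_Q\le\omega-d$ for all $Q$, where $d=\frac47t-2\omega^{3/8}\ge\frac12\omega^{2/3}$. Use one color for each $I_j$, and color the remaining vertices by minimality. Since $f$ is concave,
\[\chi(G)\le t+f(\omega-d)\le f(\omega)+t-\tfrac74d-\tfrac34\gamma\,\omega^{-1/4}d\le f(\omega)+\tfrac72\omega^{3/8}-\tfrac38\omega^{5/12}\le f(\omega),\]
a contradiction.
\end{proof}

\end{document}
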